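\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\SU{\mathcal{S}_{\mathbb{U}}}
\def\Bg{\mathbb{B}_{g}(E)}
\def\EE{\mathbf{E}}
\def\PP{\mathbf{P}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\bJ{\mathbf{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\title{A Short Proof of the Policy Iteration Theorem for Average Control of
Piecewise Deterministic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Costa and Dufour
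on the policy iteration algorithm (PIA) for the long run average control of
piecewise deterministic Markov processes (PDMP's): a pointwise limit of the
relative value functions solves the optimality equation and provides an optimal
feedback control. One correction is unavoidable. The original statement asks only
that a subsequence of the iterates converge, and an example shows that it is then
false. The original proof also uses that the difference of two consecutive
iterates tends to zero along the subsequence. We need this only up to additive
constants, and we show that in this form it is also necessary. The theorem is
thus obtained in every case in which its conclusion holds.
\end{abstract}

\noindent{\small\textbf{Keywords:} piecewise deterministic Markov processes, long
run average cost, policy iteration, optimality equation, feedback control.\\
\textbf{AMS subject classification:} 60J25, 90C40, 93E20}

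\section{Introduction}

The subject of this paper is the policy iteration algorithm (PIA) for piecewise
deterministic Markov processes (PDMP's) under the average cost criterion. A PDMP,
in the sense of Davis \cite{davis}, moves along a deterministic flow $\phi$. It
jumps at a rate $\lambda$, and also whenever it reaches the boundary, and a kernel
$Q$ selects its new position. The controller acts on $\lambda$ and $Q$, and pays a
running cost together with a cost for each visit to the boundary.

Costa and Dufour \cite{pia} analyzed the PIA for this model through the chain of
post-jump locations. The algorithm produces decreasing average costs
$\rho_n\downarrow\rho$ and relative value functions $h_n$. Their main result,
Theorems 5.3 and 5.8 of \cite{pia}, states that if a subsequence of $(h_n)$
converges pointwise to $h$, then $(\rho,h)$ solves the optimality equation, $\rho$
is the optimal cost, and a feedback selector of the equation is optimal. (We refer
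throughout to the arXiv version and have not compared it with the journal
version.) Their argument uses the compactness of the relaxed controls, a
measurable choice of accumulation points, and an induction on an enlarged process.
It also imports selection, semicontinuity and verification results from
\cite{average,vanishing}.

\emph{Read literally, this statement is false}; see section \ref{example}. The
proof of Theorem 5.3 in \cite{pia} uses that $h_{k}-h_{k-1}\to0$ along the
subsequence, which does not follow from its convergence. We prove that, under the
hypotheses of \cite{pia}, the conclusion holds \emph{if and only if} the
differences of consecutive iterates along the subsequence tend to zero up to
additive constants. This includes the situation actually treated in \cite{pia},
and in particular the convergence of the whole sequence. No assumption is added on
the model.

The proof rests on three observations. First, both halves of the optimality
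equation follow from one algebraic identity and one consequence of Dini's theorem,
so relaxed controls need no topology. Second, a feedback minimizer of the
one-stage problem comes from a monotone iteration on a scalar differential
equation. Third, if the process is stopped at its first jump after time $t$,
optimality reduces to two telescoping sums. Apart from basic measure theory, the
only result quoted is the selection theorem of Brown and Purves \cite{brown}.

The PIA goes back to Howard \cite{howard}. For general state spaces the closest
earlier works are Hern\'andez-Lerma and Lasserre \cite{hl}, from which \cite{pia}
takes the subsequence hypothesis, and Meyn \cite{meyn}, who exploits lower bounds
and near monotonicity of the iterates; Lemma \ref{upper} is in the same spirit.
Failures of the PIA with compact action sets were found by Dekker \cite{dekker}
and Golubin \cite{golubin}, so the phenomenon in our example is not claimed to be
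new. Feedback controls were derived from a differential equation along the flow in
\cite{forwick,average,vanishing}, and our way of solving that equation is
Kalaba's quasilinearization \cite{kalaba}. The series solution of the
pseudo-Poisson equation, the exponential weight in Lemma \ref{lyap} and the use
made of Assumption \ref{drift} come from \cite{pia,vanishing}. Stopping at the
first jump after $t$ is a standard device of renewal theory.

Section \ref{formulation} describes the control problem and section
\ref{assumptions} lists the assumptions. Section \ref{pseudo} treats policy
evaluation and policy improvement. Section \ref{PIA} proves convergence and
optimality, and ends with the counterexample.

\section{Definitions and problem formulation}\label{formulation}

\subsection{The control problem}

We write $\NN=\{0,1,\dots\}$. Functions of states and actions are Borel
measurable. Let $E\subset\RR^d$ be open and let $\phi$ be a continuous flow, with
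$\phi(x,0)=x$ and $\phi(x,t+s)=\phi(\phi(x,t),s)$. For $x\in E$ put
\[
x_t=\phi(x,t),\qquad t_*(x)=\inf\{t>0:x_t\in\partial E\}\in(0,\infty],
\]
and $x_*=\phi(x,t_*(x))$ if $t_*(x)<\infty$. The actions lie in a compact metric
space $\UU$. The feasible sets $\UU(y)$, $y\in\overline E$, are nonempty and
compact and have a Borel graph. The jump rate $\lambda(y,a)$, the running cost
$f(y,a)$ and the boundary cost $r(z,a)$ are nonnegative, and $Q$ is a stochastic
kernel on $E$ given $\overline E\times\UU$. We denote by $Qv(y,a)$ and
$\lambda Qv(y,a)$ the integrals of $v$ against $Q(y,a;\cdot)$ and
$\lambda(y,a)Q(y,a;\cdot)$.

A strategy $U\in\mathcal U$ is a pair of Borel maps $u(n,x,t)\in\UU(x_t)$ and
$u_\partial(n,x)\in\UU(x_*)$. It determines jump times $T_n$ and post-jump
locations $Z_n$, starting from $T_0=0$ and $Z_0=x$. Let $\cF_n$ be generated by
$(T_j,Z_j)_{j\le n}$. On $\{Z_n=y\}$,
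\begin{equation}\label{survival}
\PP^U_x(T_{n+1}-T_n>s\mid\cF_n)
=I_{\{s<t_*(y)\}}\exp\Bigl(-\int_0^s\lambda(y_\tau,u(n,y,\tau))\,d\tau\Bigr).
\end{equation}
Until $T_{n+1}$, the state at time $T_n+s$ is $y_s$ and the action is $u(n,y,s)$.
At the boundary the action is $u_\partial(n,y)$. Then $Z_{n+1}$ is drawn from $Q$,
evaluated at the pre-jump position and the action in force.

\begin{assumption}\label{jumps}
For all $x$ and $U$, $T_n\to\infty$ $\PP^U_x$-almost surely.
\end{assumption}

Let $\bJ(t)$ be the integral of $f$ along the controlled path over $[0,t]$, plus
the sum of the costs $r$ over the boundary jumps in $[0,t]$. The criterion to be
minimized is
\[
\mathcal A(U,x)=\limsup_{t\to\infty}\frac1t\,\EE^U_x[\bJ(t)].
\]
Let $\SU$ be the set of Borel maps $u$ on $\overline E$ with $u(y)\in\UU(y)$. Each
$u\in\SU$ defines the feedback strategy $U_u$ with actions $u(x_t)$ and $u(x_*)$.

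\subsection{Discrete-time controls and operators}

A relaxed one-stage control $\Theta=(\mu,\mu_\partial)\in\mathbb V^r(x)$ consists
of probability measures $\mu(s)$ on $\UU(x_s)$, measurable in $s<t_*(x)$, and,
when $t_*(x)<\infty$, a probability measure $\mu_\partial$ on $\UU(x_*)$. Ordinary
controls, $\Theta\in\mathbb V(x)$, are those made of Dirac measures. An example is
$u_\phi(x)=(u(x_\cdot),u(x_*))$ for $u\in\SU$. A measure in place of an action
means integration over that action. With
$\Lambda(s)=\int_0^s\lambda(x_\tau,\mu(\tau))\,d\tau$, define
\begin{equation}\label{defI}
\mathcal I[p,q](x,\Theta)=\int_0^{t_*(x)}e^{-\Lambda(s)}p(x_s,\mu(s))\,ds
+e^{-\Lambda(t_*(x))}q(x_*,\mu_\partial).
\end{equation}
Here and below, boundary terms are omitted when $t_*(x)=\infty$. The expected
duration, the expected cost and the transition operator of one stage are
\[
\cL=\mathcal I[1,0],\qquad \cC=\mathcal I[f,r],\qquad
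Gv=\mathcal I[\lambda Qv,Qv].
\]
In the notation of \cite{pia}, $\cC=Lf+Hr$. Set
\[
\Phi(\rho,h)=\cC-\rho\cL+Gh,\qquad
\cR(\rho,h)(x)=\inf_{\Theta\in\mathbb V^r(x)}\Phi(\rho,h)(x,\Theta).
\]
A subscript $u\in\SU$, as in $\cL_u$, $\cC_u$, $G_u$, $\Phi_u$, indicates
evaluation at $(x,u_\phi(x))$. By Fubini's theorem these are Borel in $x$. We also
write $\Delta_uv=G_uv-v$.

\begin{theorem}[{\cite[Corollary 1]{brown}}]\label{selection}
Let $\varphi(y,a)$ be a real Borel function on the graph of $\UU(\cdot)$ over a
Borel subset of $\overline E$, lower semicontinuous in $a$. There is a Borel map
$u(y)\in\UU(y)$ with $\varphi(y,u(y))=\min_{a\in\UU(y)}\varphi(y,a)$ for every
$y$ in that subset. In particular the minimum is Borel.
\end{theorem}

\section{Assumptions}\label{assumptions}

The conditions below are all among those of \cite{pia} and are in force from now
on. Actions are always understood to be feasible.

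\begin{assumption}\label{cont}
The functions $\lambda(y,\cdot)$ for $y\in E$, $f(y,\cdot)$, $r(z,\cdot)$, and
$Qv(y,\cdot)$ for bounded $v$ and $y\in\overline E$, are continuous. With
$\overline\lambda(y)=\max_a\lambda(y,a)$, the function
$s\mapsto\overline\lambda(x_s)$ is integrable on bounded subintervals of
$[0,t_*(x))$.
\end{assumption}

\begin{assumption}\label{growth}
There are real functions $g\ge1$ and $\mathcal Xg$ on $E$ such that
$g(x_t)=g(x)+\int_0^t\mathcal Xg(x_s)\,ds$ for $t<t_*(x)$, and $g(x_t)$ has a
finite limit $g(x_*)$ as $t\uparrow t_*(x)<\infty$. There are constants $b\ge0$
and $c,\delta,M>0$ and a function $\overline r\ge0$ such that
\begin{align}
\mathcal Xg+cg-\lambda g+\lambda Qg&\le b, & f&\le Mg
&&\text{on }E,\label{interior}\\
\overline r+Qg&\le g, & r&\le \frac{M}{c+\delta}\,\overline r
&&\text{at every point }x_*.\label{boundary}
\end{align}
\end{assumption}

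Let $\Bg$ be the space of functions on $E$ with $\|v\|_g=\sup|v|/g<\infty$.

\begin{assumption}\label{ergodic}
There are $K_\nu>0$, $\kappa\in(0,1)$ and, for each $u\in\SU$, a probability
measure $\nu_u$ with $\nu_u(g)<\infty$, such that
$|G_u^kv-\nu_u(v)|\le K_\nu\kappa^k\|v\|_g\,g$ for all $v\in\Bg$ and $k\in\NN$.
\end{assumption}

\begin{assumption}\label{drift}
There are $k_g\in(0,1)$ and $K_g\ge0$ such that $Gg(x,\Theta)\le k_gg(x)+K_g$ for
all $x\in E$ and $\Theta\in\mathbb V(x)$.
\end{assumption}

\begin{assumption}\label{rate}
There are a function $\underline\lambda$ on $E$ with
$0\le\underline\lambda(y)\le\lambda(y,a)$ and a constant $K_\lambda$ such that,
with $\underline\Lambda(x,t)=\int_0^t\underline\lambda(x_s)\,ds$,
\begin{enumerate}
\item[a)] $\int_0^{t_*(x)}e^{ct-\underline\Lambda(x,t)}\,dt\le K_\lambda$ for all
$x\in E$;
\item[b)] $e^{-\underline\Lambda(x,t)}g(x_t)\to0$ as $t\to\infty$, if
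$t_*(x)=\infty$.
\end{enumerate}
\end{assumption}

Assumptions 2.6, 2.7 and 3.7 c), e) of \cite{pia} will not be needed. Put
$\beta=c/2$ and $\gamma=\beta/M$. Let $\widetilde\cL$, $\widetilde\cC$,
$\widetilde G$ be defined like $\cL$, $\cC$, $G$, with $e^{\beta s-\Lambda(s)}$ in
place of $e^{-\Lambda(s)}$ in both terms of (\ref{defI}). Assumption \ref{rate}
gives $G1=1$ and $0<\cL\le\widetilde\cL\le K_\lambda$.

\begin{lemma}\label{lyap}
For all $x\in E$ and $\Theta\in\mathbb V^r(x)$,
\begin{equation}\label{lyapineq}
\gamma\,\widetilde\cC(x,\Theta)+\widetilde Gg(x,\Theta)
\le g(x)+b\,\widetilde\cL(x,\Theta).
\end{equation}
In particular $\gamma\,\cC+Gg\le g+bK_\lambda$, so that
$|\Phi(\rho,h)(x,\Theta)|/g(x)$ is bounded in terms of $|\rho|$ and $\|h\|_g$.
\end{lemma}
\begin{proof}
By (\ref{interior}), the derivative of $e^{\beta s-\Lambda(s)}g(x_s)$ is almost
everywhere at most
$e^{\beta s-\Lambda(s)}(b-\gamma f-\lambda Qg)(x_s,\mu(s))$. Integrate over
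$[0,t]$ and let $t\uparrow t_*(x)$. If $t_*(x)<\infty$, use
$g(x_*)\ge(\gamma r+Qg)(x_*,\mu_\partial)$, which follows from (\ref{boundary}).
Otherwise discard the nonnegative terminal value.
\end{proof}

\section{The pseudo-Poisson equation}\label{pseudo}

A feedback $u\in\SU$ is evaluated by solving $h=\Phi_u(\rho,h)$, which is called
the pseudo-Poisson equation in \cite{pia}. Letting $k\to\infty$ in
$G_u^k(G_uv)=G_u^{k+1}v$ shows that $\nu_u(G_uv)=\nu_u(v)$ for $v\in\Bg$. Hence
$\nu_u(g)\le K_g/(1-k_g)$ by Assumption \ref{drift}.

\begin{proposition}\label{poisson}
For $u\in\SU$ there is a unique $(\rho_u,h_u)\in\RR\times\Bg$ with
$h_u=\Phi_u(\rho_u,h_u)$ and $\nu_u(h_u)=0$. Moreover $\rho_u\ge0$ and
$\|h_u\|_g\le C(1+\rho_u)$, with $C$ independent of $u$. For all $\rho\in\RR$ and
$v\in\Bg$,
\begin{equation}\label{identity}
\Phi_u(\rho,v)-v=\Delta_u(v-h_u)+(\rho_u-\rho)\cL_u.
\end{equation}
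\end{proposition}
\begin{proof}
Integrating the equation against $\nu_u$ forces
$\rho_u=\nu_u(\cC_u)/\nu_u(\cL_u)$, and iterating it forces
$h_u=\sum_{k\ge0}G_u^k(\cC_u-\rho_u\cL_u)$. Conversely, for this $\rho_u$ the
function $\cC_u-\rho_u\cL_u$ has $\nu_u$-mean zero. By Assumption \ref{ergodic}
the series converges in $\Bg$ to a solution of mean zero, whose norm is at most
$K_\nu\|\cC_u-\rho_u\cL_u\|_g/(1-\kappa)$. Lemma \ref{lyap} gives the stated
bound. Subtracting $h_u=\Phi_u(\rho_u,h_u)$ from $\Phi_u(\rho,v)$ gives
(\ref{identity}).
\end{proof}

Assumption \ref{cont} concerns only bounded test functions. The next estimate
allows us to reduce to that case.

\begin{lemma}\label{upper}
Given $C,\epsilon>0$, there is a constant $C_\epsilon$ with the following
property. If $\|v\|_g\le C$ and $\Delta_uv\ge-C$ for some $u\in\SU$, then
$v\le C_\epsilon+\epsilon g$.
\end{lemma}
\begin{proof}
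For every $m$ we have
$v\le G_u^mv+mC\le CK_g/(1-k_g)+mC+CK_\nu\kappa^mg$. Take $m$ such that
$CK_\nu\kappa^m\le\epsilon$.
\end{proof}

Since the costs are nonnegative, $\Delta_u(-h_u)\ge-\rho_uK_\lambda$. Therefore
\begin{equation}\label{lower}
h_u\ge-C_\epsilon-\epsilon g\qquad\text{for every }\epsilon>0,
\end{equation}
where $C_\epsilon$ depends on $u$ only through an upper bound for $\rho_u$.

\begin{proposition}\label{feedback}
Let $\rho\in\RR$ and $h\in\Bg$, and suppose that $h+\epsilon g$ is bounded below
for every $\epsilon>0$. Then $\cR(\rho,h)=\Phi_{\widehat u}(\rho,h)$ for some
$\widehat u\in\SU$.
\end{proposition}
\begin{proof}
Put $F=f-\rho+\lambda Qh$ on $E$. Put $B=r+Qh$ at the boundary points where
$\sup_aQg=\sup_j\max_aQ(g\wedge j)$ is finite, and $B=0$ on the rest of
$\partial E$. The former points form a Borel set, which contains every $x_*$ by
(\ref{boundary}). Thus $\Phi(\rho,h)=\mathcal I[F,B]$, and the integrals converge
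absolutely by Lemma \ref{lyap}.

\smallskip\noindent\emph{Pointwise minimization.}
The function $\lambda Q(h+\epsilon g)(y,\cdot)$ is lower semicontinuous, being the
increasing limit of the continuous functions
$\lambda Q((h+\epsilon g)\wedge j)(y,\cdot)$. By (\ref{interior}),
$\lambda Qg(y,\cdot)$ is bounded, so the limit $\epsilon\to0$ is uniform in the
action. Hence $F$ is lower semicontinuous in the action, and so is $B$ by the same
argument. Define
\[
\cH(y,p)=\min_a\{F(y,a)-\lambda(y,a)p\},\qquad \underline B(z)=\min_aB(z,a).
\]
The function $\cH(y,\cdot)$ is Lipschitz with constant $\overline\lambda(y)$. For
each Borel $w:E\to\RR$, Theorem \ref{selection} provides $u[w]\in\SU$ attaining
$\cH(y,w(y))$ on $E$ and $\underline B$ on $\partial E$.

\smallskip\noindent\emph{A comparison formula.}
Call $w\in\Bg$ regular if, for every $x$, the function $t\mapsto w(x_t)$ is
absolutely continuous on bounded subintervals of $[0,t_*(x))$ and tends to
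$\underline B(x_*)$ as $t\uparrow t_*(x)<\infty$. Denote its derivative by
$\dot w$. Integrating the derivative of $e^{-\Lambda(t)}w(x_t)$ gives, for regular
$w$ and any $\Theta\in\mathbb V^r(x)$,
\begin{align}
\Phi(\rho,h)(x,\Theta)-w(x)
={}&\int_0^{t_*(x)}e^{-\Lambda(t)}
\bigl[\dot w+(F-\lambda w)(x_t,\mu(t))\bigr]dt\nonumber\\
&+e^{-\Lambda(t_*(x))}\bigl[B(x_*,\mu_\partial)-\underline B(x_*)\bigr].
\label{compare}
\end{align}
If $t_*(x)=\infty$, the integral is improper and the value at infinity vanishes by
Assumption \ref{rate} b). It now suffices to find a regular $w$ with
\begin{equation}\label{ode}
\dot w+\cH(x_t,w(x_t))=0\quad\text{for almost every }t<t_*(x),
\text{ for every }x.
\end{equation}
Indeed, both brackets in (\ref{compare}) are then nonnegative for every $\Theta$,
and both vanish for the feedback $\widehat u=u[w]$.

\smallskip\noindent\emph{Solution of (\ref{ode}).}
Let $w_{-1}=0$ and $w_j=\Phi_{u[w_{j-1}]}(\rho,h)$ for $j\ge0$. These functions
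are bounded in $\Bg$ by Lemma \ref{lyap}. With $a_t=u[w_{j-1}](x_t)$ and the
corresponding $\Lambda$, the flow property gives
\[
w_j(x_t)=e^{\Lambda(t)}\Bigl(w_j(x)-\int_0^te^{-\Lambda(s)}F(x_s,a_s)\,ds\Bigr).
\]
So $w_j$ is regular and
\begin{equation}\label{linear}
-\dot w_j=F(x_t,a_t)-\lambda(x_t,a_t)w_j(x_t)\ge\cH(x_t,w_j(x_t)).
\end{equation}
Formula (\ref{compare}), applied to $w_j$ and the feedback $u[w_j]$, yields
$w_{j+1}\le w_j$. Hence $w_j$ decreases to some $w\in\Bg$. As $a_t$ attains
$\cH(x_t,w_{j-1}(x_t))$, the equality in (\ref{linear}) implies, for $j\ge1$,
\[
|\dot w_j+\cH(x_t,w(x_t))|\le2\,\overline\lambda(x_t)\,(w_{j-1}-w)(x_t).
\]
On a bounded subinterval of $[0,t_*(x))$, $g(x_t)$ is bounded and
$\overline\lambda(x_t)$ is integrable, so the right side tends to zero in $L^1$.
Passing to the limit in the integrals of $\dot w_j$ over such intervals, including
$[t,t_*(x))$ when $t_*(x)<\infty$, shows that $w$ is regular and satisfies
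(\ref{ode}).
\end{proof}

\section{The policy iteration algorithm}\label{PIA}

The algorithm is the following.
\begin{enumerate}
\item[Step 1:] Choose any $u_0\in\SU$ and set $n=0$.
\item[Step 2:] (Evaluation.) Compute $(\rho_n,h_n)=(\rho_{u_n},h_{u_n})$.
\item[Step 3:] (Improvement.) Choose any $u_{n+1}\in\SU$ with
$\Phi_{u_{n+1}}(\rho_n,h_n)=\cR(\rho_n,h_n)$. Increase $n$ by one and return to
Step 2.
\end{enumerate}
Step 3 is possible by (\ref{lower}) and Proposition \ref{feedback}. Put
$d_n=h_{n+1}-h_n$. Since $\cR(\rho_n,h_n)\le\Phi_{u_n}(\rho_n,h_n)=h_n$, identity
(\ref{identity}) for $u_{n+1}$ gives
\begin{equation}\label{residual}
0\le h_n-\cR(\rho_n,h_n)
=\Delta_{u_{n+1}}d_n+(\rho_n-\rho_{n+1})\cL_{u_{n+1}}.
\end{equation}
Integrating the last expression against $\nu_{u_{n+1}}$, we get
$\rho_{n+1}\le\rho_n$. Consequently $\rho_n$ decreases to a limit $\rho\ge0$, the
sequence $(h_n)$ is bounded in $\Bg$, and it satisfies (\ref{lower}) uniformly in
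$n$.

\subsection{Convergence of the PIA}

The following proposition is the only limit argument needed for a varying
feedback.

\begin{proposition}\label{key}
Let $(v_k)$ be bounded in $\Bg$ and let $s_k\in\SU$. Suppose that $v_k\to0$
pointwise and that $\Delta_{s_k}v_k\ge-e_k$ for constants $e_k\to0$. Then
$G_{s_k}v_k\to0$ pointwise, and hence $\Delta_{s_k}v_k\to0$ pointwise.
\end{proposition}
\begin{proof}
As $G_{s_k}v_k\ge v_k-e_k$, only an upper bound is required. Fix $x\in E$ and
$\epsilon>0$, and put $\psi_k=\sup_{j\ge k}(v_j-\epsilon g)^+$. Then
$\psi_k\downarrow0$ pointwise, and $\psi_k\le C_\epsilon$ by Lemma \ref{upper}.
Dini's theorem gives $\max_aQ\psi_k(y,a)\downarrow0$ for every
$y\in\overline E$. Take $T=t_*(x)$ if this is finite, and any finite $T$
otherwise. Then
\[
G_{s_k}\psi_k(x)\le\int_0^T\overline\lambda(x_t)\max_aQ\psi_k(x_t,a)\,dt+
\begin{cases}
\max_aQ\psi_k(x_*,a)&\text{if }t_*(x)<\infty,\\
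C_\epsilon e^{-\underline\Lambda(x,T)}&\text{if }t_*(x)=\infty.
\end{cases}
\]
The integral tends to zero by dominated convergence. Letting $T\to\infty$
afterwards in the second case, we obtain $G_{s_k}\psi_k(x)\to0$. Since
$v_k\le\psi_k+\epsilon g$, Lemma \ref{lyap} gives
$\limsup_kG_{s_k}v_k(x)\le\epsilon(g(x)+bK_\lambda)$, and $\epsilon$ is arbitrary.
\end{proof}

The next hypothesis is Assumption 5.2 of \cite{pia}.

\begin{assumption}\label{subseq}
There are indices $n_k\uparrow\infty$ and a function $h$ such that $h_{n_k}\to h$
pointwise on $E$.
\end{assumption}

\begin{theorem}\label{convergence}
Under Assumption \ref{subseq}, $h\in\Bg$ and the following are equivalent:
\begin{enumerate}
\item[(i)] there are constants $\xi_k$ such that $h_{n_k+1}-h_{n_k}-\xi_k\to0$
pointwise;
\item[(ii)] $(\rho,h)$ solves the optimality equation $h=\cR(\rho,h)$.
\end{enumerate}
When they hold, there is $\widehat u\in\SU$ with $h=\Phi_{\widehat u}(\rho,h)$.
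\end{theorem}
\begin{proof}
The limit $h$ inherits the norm bound and the bound (\ref{lower}) from the $h_n$.
So $h\in\Bg$, and the last assertion follows from (ii) and Proposition
\ref{feedback}.

\smallskip\noindent\emph{(i) implies (ii).}
The $\xi_k$ are bounded, as one sees by evaluating at a point, and $\Delta_u$
annihilates constants. By (\ref{residual}), Proposition \ref{key} applies to
$v_k=d_{n_k}-\xi_k$ and $s_k=u_{n_k+1}$. It shows that the right side of
(\ref{residual}) tends to zero along $(n_k)$. For each fixed
$\Theta\in\mathbb V^r(x)$, dominated convergence then gives
\[
h(x)=\lim_k\cR(\rho_{n_k},h_{n_k})(x)
\le\lim_k\Phi(\rho_{n_k},h_{n_k})(x,\Theta)=\Phi(\rho,h)(x,\Theta).
\]
Thus $h\le\cR(\rho,h)$. By (\ref{identity}) it follows that, for every $n$,
\begin{equation}\label{second}
0\le\cR(\rho,h)-h\le\Phi_{u_n}(\rho,h)-h
=\Delta_{u_n}(h-h_n)+(\rho_n-\rho)\cL_{u_n}.
\end{equation}
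Therefore Proposition \ref{key} also applies to $v_k=h-h_{n_k}$ and
$s_k=u_{n_k}$. The right side of (\ref{second}) tends to zero along $(n_k)$, which
proves (ii).

\smallskip\noindent\emph{(ii) implies (i).}
This implication serves only to show that (i) cannot be weakened. Write
$P_k=G_{u_{n_k+1}}$ and $e_k=(\rho_{n_k}-\rho)K_\lambda$. Under (ii),
(\ref{second}) holds for all $n$. Together with (\ref{residual}), it shows that
both $d_{n_k}$ and $h-h_{n_k+1}$ satisfy $P_kv-v\ge-e_k$, and hence
$P_k^mv-v\ge-me_k$. Their sum $v_k=h-h_{n_k}$ tends to zero, and
$P_k^{m+1}v_k-P_k^mv_k\ge-2e_k$. Proposition \ref{key} and induction on $m$ give
$P_k^mv_k\to0$ pointwise for each $m$. From
\[
-me_k\le P_k^md_{n_k}-d_{n_k}\le P_k^mv_k-v_k+me_k
\]
we get $P_k^md_{n_k}-d_{n_k}\to0$. With $\xi_k=\nu_{u_{n_k+1}}(d_{n_k})$,
Assumption \ref{ergodic} yields
$\limsup_k|d_{n_k}-\xi_k|\le K_\nu\kappa^m\sup_n\|d_n\|_g\,g$. Let $m\to\infty$.
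\end{proof}

\begin{remark}
If the whole sequence $(h_n)$ converges pointwise, then (i) holds with $\xi_k=0$.
The proof in \cite{pia} uses indices $k_i$ for which $h_{k_i}\to h$ and
$h_{k_i}-h_{k_i-1}\to0$. This is the case $n_i=k_i-1$, $\xi_i=0$ of the theorem.
\end{remark}

\subsection{Optimality of the PIA}

Fix $x\in E$, $U=(u,u_\partial)\in\mathcal U$ and $t\ge0$, and write $\PP$ and
$\EE$ for $\PP^U_x$ and $\EE^U_x$. Let
$\Theta_n=(u(n,Z_n,\cdot),u_\partial(n,Z_n))$. By the construction of the process,
the values of $\cL$, $\cC$ and $Gv$ at $(Z_n,\Theta_n)$ are the conditional
expectations given $\cF_n$ of
\[
T_{n+1}-T_n,\qquad \bJ(T_{n+1})-\bJ(T_n),\qquad v(Z_{n+1}).
\]
In the same way, $e^{\beta T_n}\widetilde\cL$, $e^{\beta T_n}\widetilde\cC$ and
$e^{\beta T_n}\widetilde Gv$ are those of
\[
\int_{T_n}^{T_{n+1}}e^{\beta s}ds,\qquad
\int_{(T_n,T_{n+1}]}e^{\beta s}d\bJ(s),\qquad e^{\beta T_{n+1}}v(Z_{n+1}).
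\]
We stop at $\sigma=\min\{n:T_n>t\}$. This index is finite by Assumption
\ref{jumps}, and $\{n<\sigma\}=\{T_n\le t\}$ belongs to $\cF_n$.

\begin{proposition}\label{overshoot}
There is a constant $C$, independent of $x$, $U$, $t$ and $m\in\NN$, such that
\[
\EE[T_\sigma-t]\le K_\lambda,\qquad
\EE[\bJ(T_\sigma)-\bJ(t)]\le Cg(x),\qquad
\EE[g(Z_{\sigma\wedge m})]\le Cg(x).
\]
\end{proposition}
\begin{proof}
On $\{T_n\le t<T_n+t_*(Z_n)\}$ put $y=\phi(Z_n,t-T_n)$. By (\ref{survival}), for
$s\ge0$,
\[
\PP(T_{n+1}>t+s\mid\cF_n)\le
\PP(T_{n+1}>t\mid\cF_n)\,I_{\{s<t_*(y)\}}\,e^{-\underline\Lambda(y,s)}.
\]
On the rest of $\{T_n\le t\}$ the left side is zero. Multiply by $e^{\beta s}$,
integrate in $s$, take expectations on $\{T_n\le t\}$ and sum over $n$.
Assumption \ref{rate} a) gives
\begin{equation}\label{time}
\EE\int_t^{T_\sigma}e^{\beta(s-t)}ds\le K_\lambda,
\end{equation}
which implies the first bound.

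Iterating Assumption \ref{drift} gives $\EE[g(Z_m)]\le g(x)+K_g/(1-k_g)$ for all
$m$. Multiply (\ref{lyapineq}) at $(Z_n,\Theta_n)$ by
$I_{\{n<\sigma\}}e^{\beta T_n}$, which is at most $e^{\beta t}$, so that all terms
are integrable. Take expectations and sum over $n<m$. The terms in $g$ telescope,
and by (\ref{time})
\begin{align*}
\EE\Bigl[\gamma\int_{(0,T_{\sigma\wedge m}]}e^{\beta s}d\bJ(s)
+e^{\beta T_{\sigma\wedge m}}g(Z_{\sigma\wedge m})\Bigr]
&\le g(x)+b\,\EE\int_0^{T_\sigma}e^{\beta s}ds\\
&\le g(x)+b\,e^{\beta t}(\beta^{-1}+K_\lambda).
\end{align*}
Apply Fatou's lemma as $m\to\infty$, discard the cost incurred in $(0,t]$ and
divide by $e^{\beta t}$:
\[
\EE\bigl[\gamma\,(\bJ(T_\sigma)-\bJ(t))+g(Z_\sigma)\bigr]
\le g(x)+b(\beta^{-1}+K_\lambda).
\]
This gives the second bound. It also gives the third, because
$g(Z_{\sigma\wedge m})\le g(Z_\sigma)+g(Z_m)$.
\end{proof}

\begin{theorem}\label{optimality}
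Let $\rho\ge0$, $h\in\Bg$ and $\widehat u\in\SU$ satisfy
$h=\cR(\rho,h)=\Phi_{\widehat u}(\rho,h)$, as is the case for the limit of the PIA
in Theorem \ref{convergence} under (i). Then, for all $x\in E$,
\[
\rho=\inf_{U\in\mathcal U}\mathcal A(U,x)=\mathcal A(U_{\widehat u},x).
\]
\end{theorem}
\begin{proof}
We have $h(Z_n)\le\Phi(\rho,h)(Z_n,\Theta_n)$, with equality if
$U=U_{\widehat u}$. Multiply by $I_{\{n<\sigma\}}$, take expectations and sum over
$n<m$:
\[
\EE[\bJ(T_{\sigma\wedge m})]\ge
\rho\,\EE[T_{\sigma\wedge m}]+h(x)-\EE[h(Z_{\sigma\wedge m})],
\]
again with equality for $U_{\widehat u}$. By Proposition \ref{overshoot}, the last
two terms are bounded in absolute value by a multiple of $g(x)$, uniformly in $t$
and $m$. Let $m\to\infty$ in the other two by monotone convergence, and use the
first two bounds of that proposition. We obtain a constant $C'$ such that, for all
$t$ and $U$,
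\[
\EE^U_x[\bJ(t)]\ge\rho t-C'g(x),\qquad
\EE^{U_{\widehat u}}_x[\bJ(t)]\le\rho t+C'g(x).
\]
Divide by $t$ and let $t\to\infty$.
\end{proof}

\subsection{A convergent subsequence is not enough}\label{example}

In the following example all the assumptions of \cite{pia} hold, but $(\rho,h)$
does not solve the optimality equation and $\rho$ is not the optimal cost. The
improvement step has a unique solution on $E$, so no rule for breaking ties can
help.

Let $E=(0,3)$, divided into $E_0=(0,1)$, $E_1=[1,2)$ and $E_2=[2,3)$, with indices
taken modulo $3$. Let $\pi_i$ be the uniform law on $E_i$. Take $\phi(x,t)=x$,
$\lambda=1$, $r=0$ and $\UU(x)=\UU=[0,\frac12]\cup\{1\}$. For $x\in E_i$ and
$\tau\in[0,\frac12]$ set
\begin{align*}
Q(x,1;\cdot)&=\tfrac12\pi_i+\tfrac12\pi_{i+1}, & f(x,1)&=0,\\
Q(x,\tau;\cdot)&=\tfrac{1-\tau}2\pi_i+\tfrac{1+\tau}2\pi_{i-1},
& f(x,\tau)&=2+\tau+\tau^2.
\end{align*}
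The boundary is never reached; define the data there as on $E_0$. The constant
action $1$ costs nothing, so the optimal average cost is $0$.

The jump times form a Poisson process, the action set is constant, and the data
are bounded and continuous in the action. Assumptions \ref{growth}, \ref{drift}
and \ref{rate} hold with $g=\underline\lambda=\delta=1$, $\overline r=0$,
$b=c=k_g=K_g=\frac12$, $M=3$ and $K_\lambda=2$. The assumptions of \cite{pia} that
we omitted are immediate as well. We have $G_u(x,\cdot)=Q(x,u(x);\cdot)$, and any
two of the measures $Q(x,a;\cdot)$ dominate $\frac14\pi_i$ for a common $i$. So
every $G_u$ contracts the oscillation of a bounded function by the factor
$\frac34$, and Assumption \ref{ergodic} holds with $K_\nu=2$ and
$\kappa=\frac34$. Finally $\cR(\rho,v)=\min_a(f+Qv)-\rho$, and Step 3 consists in
choosing a minimizing action at each point.

For $\theta\in(0,\frac12]$, let $u^{j,\theta}$ use the action $\theta$ on $E_j$
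and the action $1$ elsewhere. Its invariant law is
$(\pi_j+(1+\theta)\pi_{j-1})/(2+\theta)$, and its evaluation is
\[
\varrho=1+\frac{\theta^2}{2+\theta},\qquad
v=2\varrho\Bigl(I_{E_j}-I_{E_{j+1}}-\frac1{2+\theta}\Bigr).
\]
Indeed $v$ has mean zero, and with $\psi(\tau)=\tau^2-(\varrho-1)(2+\tau)$ the
values of $f+Qv-v-\varrho$ are
\[
\begin{array}{l|ccc}
 & E_j & E_{j-1} & E_{j+1}\\ \hline
\text{action }1 & -3\varrho & 0 & 0\\
\text{action }\tau & \psi(\tau) & \psi(\tau) & 2+\tau+\tau^2+(1+2\tau)\varrho
\end{array}
\]
where $\psi(\theta)=0$. The function $\psi$ has its only minimum at
$\theta'=\theta^2/(4+2\theta)\in(0,\theta/2)$, and $-3\varrho<\psi(\theta')<0$.
The table shows that the improved feedback must be $u^{j-1,\theta'}$.

Starting from $u^{0,1/2}$, the PIA therefore produces $u_n=u^{-n,\theta_n}$ with
$\theta_n\downarrow0$. Hence $\rho_n\downarrow\rho=1$, and $h_{3k}$ converges
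uniformly to $h=2I_{E_0}-2I_{E_1}-1$, so Assumption \ref{subseq} is satisfied.
However, $\cR(1,h)=h-3$ on $E_0$, and $\rho=1$ exceeds the optimal cost $0$.

\end{document}
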